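\documentclass[11pt,reqno]{amsart}

\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\sF}{\mathscr F}
\newcommand{\sK}{\mathscr K}
\newcommand{\fn}{\mathfrak n}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
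\allowdisplaybreaks

\begin{document}

\title[Two-point motions and critical SDEs]{Two-point motions and strong solvability of critical SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo and Zhao recently proved two theorems on SDEs with critical coefficients. Small form bounds on the drift and on the gradient of the diffusion matrix give a flow of homeomorphisms consisting of strong solutions, whereas a divergence-free drift in $L^\infty_tL^d_x$ may admit no strong solution. We give short proofs of both theorems in full.

For the first, a stability estimate shows that the approximating flows form a Cauchy sequence. This replaces Malliavin calculus and compactness on Wiener space. For the second, we take a truncated point vortex as the drift and write down a function showing that two solutions with the same noise do not merge. This replaces the computation of a Lyapunov spectrum and the theory of random SRB measures.
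\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $W$ be a standard Brownian motion in $\R^d$ and let $0\le s<T$. This note concerns the It\^o equation
\begin{equation}\label{eq:sde}
 X_t=x+\int_s^t\widehat b(r,X_r)\dd r+\int_s^t\sigma(r,X_r)\dd W_r,
 \qquad \widehat b:=b+\frac12\sum_{k=1}^d(\nabla\sigma_k)\sigma_k,
\end{equation}
for $s\le t\le T$. The $d\times d$ matrix $\sigma$ has columns $\sigma_k$, and $b$ is the Stratonovich drift. A condition on $b$ and $\nabla\sigma$ is called critical if parabolic rescaling leaves it unchanged. Examples are membership in $L^r_tL^p_x$ with $d/p+2/r=1$ and the form bounds defined below.

For additive noise, strong solutions with critical Lebesgue drifts were constructed by R\"ockner--Zhao \cite{RZ} through compactness on Wiener space. Kinzebulatov--Madou \cite{KM} carried the method over to form-bounded drifts, and Boutiah--Kinzebulatov \cite{BK} to driftless equations with form-bounded $\nabla\sigma$. Krylov \cite{Kr} treats Morrey coefficients by a chaos expansion. Another line of work, due to Beck--Flandoli--Gubinelli--Maurelli \cite{BFGM} and Kinzebulatov--Sem\"enov--Song \cite{KSS}, estimates moments of solutions to the stochastic transport equation. On the negative side, Hess-Childs--Rowan \cite{HR} found divergence-free drifts of negative H\"older regularity with uniqueness in law but no strong solution.

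Luo--Zhao \cite{LZ} obtained a stochastic flow when both $b$ and $\nabla\sigma$ have small form bounds, and showed that strong existence fails in the divergence-free part of $L^\infty_tL^d_x$. Their first proof estimates Malliavin derivatives and applies a new compactness criterion. Their second relies on the Ledrappier--Young theorem \cite{LY} on random SRB measures. Our purpose is to prove both results with It\^o's formula, elementary energy estimates and the classical theory of SDEs with smooth coefficients. In both cases the main step is to follow two solutions driven by one Brownian motion. No result of \cite{LZ} is assumed.

\subsection{Main results}

A \emph{weak solution} of \eqref{eq:sde} is a continuous adapted pair $(X,W)$ on some filtered probability space, where $W$ is a Brownian motion for the filtration, the integrals exist, and the equation holds almost surely. It is \emph{strong} if $X$ is adapted to the completed filtration of $W^s:=(W_t-W_s)_{t\ge s}$. It belongs to the class $\sK_2(s,x)$ if, for each $s'\in(s,T)$ and all Borel $f$,
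\begin{equation}\label{eq:k2}
 \E\int_{s'}^T|f(r,X_r)|\dd r\le C_{s',X}\|f\|_{L^2((s',T)\times\R^d)}.
\end{equation}

\begin{definition}
Let $\delta\ge0$ and $0\le g\in L^1(0,T)$. A Borel field $f\in L^2_{\rm loc}([0,T]\times\R^d)$ is in $\bF_\delta(g)$ if, for almost all $t$,
\begin{equation}\label{eq:form}
 \|f(t)\phi\|_2^2\le\delta\|\nabla\phi\|_2^2+g(t)\|\phi\|_2^2,
 \qquad\phi\in H^1(\R^d).\tag{FB}
\end{equation}
\end{definition}

\begin{assumption}\label{ass}
The matrix $a:=\frac12\sigma\sigma^\top$ satisfies $\lambda I\le a\le\lambda^{-1}I$ for some $\lambda\in(0,1)$, and $b,\nabla\sigma\in\bF_\delta(g)$.
\end{assumption}

As in \cite{LZ}, we write $q:=d+1$, $P:=50q$ and
\[
 \fn_f(u,v)^2:=\sup_{z\in\R^d}\int_u^v\int_{B_{2\sqrt{v-u}}(z)}|f(r,y)|^2\dd y\dd r.
\]
The following are the two main theorems of \cite{LZ}.

\begin{theorem}\label{thm:flow}
There is $\overline\delta=\overline\delta(d,\lambda)>0$ with the following property. Under Assumption~\ref{ass} with $\delta<\overline\delta$, the Wiener space carries random fields $X_{s,t}(x)$ and $Y_{s,t}(x)$, $0\le s\le t\le T$, $x\in\R^d$, such that:
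\begin{enumerate}[(i)]
\item Each $X_{s,\cdot}(x)$ is a strong solution of \eqref{eq:sde}. Outside a single null set, $X$ and $Y$ are continuous in $(s,t,x)$, the map $X_{s,t}$ is a homeomorphism with inverse $Y_{s,t}$, and
\[
 X_{s,s}=Y_{s,s}=\Id,\quad X_{u,t}\circ X_{s,u}=X_{s,t},\quad
 Y_{s,u}\circ Y_{u,t}=Y_{s,t}\qquad(s\le u\le t).
\]
\item For all $s\le t$ and $R>0$, both $X_{s,t}$ and $Y_{s,t}$ lie in $L^P(\Omega;W^{1,P}(B_R))$. Almost surely $X$ and $Y$ are locally $1/8$-H\"older in $(s,t,x)$. With the other variables fixed, $t\mapsto X_{s,t}(x)$ and $s\mapsto Y_{s,t}(x)$ are almost surely H\"older of every order below $1/2$.
\item For $f\in\bF_\beta(g_f)$, integers $m\ge1$ and $s\le u<v\le T$,
\[
 \E\Big(\int_u^v|f(r,X_{s,r}(x))|\dd r\Big)^m
 \le m!\,C^m(v-u)^{\frac m2(1-\frac dq)}\fn_f(u,v)^{\frac{2m}q},
\]
with $C=C(d,\lambda,\beta,\|g\|_1,\|g_f\|_1)$.
\item For $s<T$, the class $\sK_2(s,x)$ contains $X_{s,\cdot}(x)$. All of its members give the same joint law to the solution and the noise $W^s$, and two members on one space with the same noise are indistinguishable.
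\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:counter}
In each dimension $d\ge2$ there is a divergence-free $b\in L^\infty(0,1;L^d(\R^d))$ for which
\begin{equation}\label{eq:counter}
 X_t=\int_0^tb(s,X_s)\dd s+W_t,\qquad0\le t\le1,
\end{equation}
has a weak solution, all weak solutions have the same law on $C([0,1];\R^d)$, and none is strong. Moreover, $b$ is smooth on $(0,1]\times\R^d$ and $X_t$ has the law of $W_t$ for each $t$.
\end{theorem}

\begin{remark}
Our drift satisfies $|b(t,x)|\le k_0(x_1^2+x_2^2)^{-1/2}$, where $k_0>0$ is as small as we wish; see \eqref{eq:B} and Lemma~\ref{lem:k}. In the plane, strong existence therefore fails even for drifts of arbitrarily small $L^\infty_tL^{2,\infty}_x$ norm.
\end{remark}

\subsection{Main ideas and proof strategy}

For Theorem~\ref{thm:flow}, let $X$ and $X'$ be the flows of two smooth equations. We restrict the Kolmogorov equation of $(X(x),X'(y))$ to the diagonal $x=y$. This shows that $\E|X_{s,t}(x)-X'_{s,t}(x)|^2$ solves a scalar parabolic equation whose source is the difference of the coefficients multiplied by moments of the Jacobians. One energy inequality bounds both the Jacobians and this difference, so the approximating flows converge. A weighted Nash estimate supplies all the bounds of Krylov type.

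The closest earlier convergence statement that we know is \cite[Theorem~1]{KSS}, for the transport equation with additive noise. The use of a closed system for derivative moments comes from \cite{BFGM,KSS,LZ}. Here that system is just the Kolmogorov equation of the linearized flow, acting on polynomials. We follow \cite{LZ} in the choice of approximation, the use of time reversal, the H\"older estimates and the route to uniqueness, which ends with Cherny's argument \cite{Ch}. The iteration in Lemma~\ref{lem:nash} is that of Nash \cite{Na} in the weighted form of Fabes--Stroock \cite{FS}.

For Theorem~\ref{thm:counter} we keep the ansatz of \cite{LZ}: a self-similar drift built from a planar rotation, viewed in logarithmic time. A strong solution would force two stationary solutions with common noise to merge. We choose a different rotation, namely a weak point vortex cut off at radii $\eps$ and $1$. For nearby solutions, the logarithm of their distance plus an explicit trigonometric polynomial then has a positive drift of order $r^{-2}$ at distance $r$ from the vortex. In the plane $r^{-2}$ is not integrable, while the cutoff errors stay bounded in mean as $\eps\downarrow0$. So for small $\eps$ the solutions cannot merge.

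Correcting $\log|\xi|$ by a function of the angle goes back to Khasminskii \cite{Kh}, and expanding the corrector in a small parameter is standard \cite{APW}. Baxendale--Stroock \cite{BS} and Baxendale \cite{Ba} used such functions to show that two-point motions are repelled from the diagonal. Two-point motions detect the failure of strong solvability in \cite{LR,HR}, and instability caused by shear and additive noise is proved in \cite{CE}. The point of the vortex is that it makes the whole computation explicit. We do not recover the Lyapunov spectrum or the SRB property found in \cite{LZ}; neither is part of the theorem.

\smallskip
\noindent\emph{Organization of the paper.} Sections~\ref{sec:approx} and~\ref{sec:stab} give estimates for smooth coefficients, and Section~\ref{sec:limit} deduces Theorem~\ref{thm:flow}. Sections~\ref{sec:self} and~\ref{sec:vortex} prove Theorem~\ref{thm:counter} and can be read independently.

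\part{Well-posedness}

The rescaling $f\mapsto\sqrt\ell f(u+\ell t,z+\sqrt\ell x)$ maps $\bF_\delta(g)$ into $\bF_\delta(\ell g(u+\ell\,\cdot))$ and does not increase $\|g\|_1$. Theorem~\ref{thm:flow} is invariant under the corresponding Brownian scaling, so we take $T=1$. In this part $C_0$ depends only on $d,\lambda$, while $C$ may also depend on an upper bound for $\|g\|_1$. We assume $\delta<\overline\delta\le1$ and decrease $\overline\delta(d,\lambda)$ finitely many times.

\section{Approximation and Krylov estimates}\label{sec:approx}

\subsection{Regular coefficients}

Let $\rho(x):=e^{-|x|}$, let $\|\cdot\|_\rho$ be the norm of $L^2_\rho:=L^2(\rho\dd x)$, and put $\cH:=L^2(0,1;L^2_\rho)$. With $\kappa:=1+|b|+|\nabla\sigma|$, the generator is
\[
 L:=a:\nabla^2+\widehat b\cdot\nabla=\nabla\cdot(a\nabla)+c\cdot\nabla,
 \qquad|c|+|\widehat b|\le C_0\kappa.
\]
Since $|\nabla\rho|\le\rho$, applying \eqref{eq:form} to the components of $V\sqrt\rho$ gives
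\begin{equation}\label{eq:wform}
 \|\kappa V\|_\rho^2\le12\delta\|\nabla V\|_\rho^2+6(1+g)\|V\|_\rho^2.
\end{equation}

Call a pair $(b,\sigma)$ \emph{regular} if it is smooth in $x$, bounded together with each of its $x$-derivatives, and satisfies Assumption~\ref{ass} with $\lambda/2$ in place of $\lambda$. For such pairs we use the following classical facts \cite{Ku,LM}.
\begin{enumerate}[(a)]
\item The solutions form a jointly continuous flow of diffeomorphisms $X_{s,t}$, and $X_{s,t}$ depends only on the increments of $W$ in $[s,t]$. Every moment of $X_{s,t}(x)-x$ and of each of its $x$-derivatives is bounded in $(s,t,x)$.
\item One has $X_{s,t}^{-1}=\overline X_{1-t,1-s}$, where $\overline X$ is the flow of the pair $(-b,-\sigma)(1-t,x)$ driven by $W_1-W_{1-t}$.
\item Kolmogorov's backward equation holds, in time-integrated form, for $X_{s,t}(x)$, for $(X_{s,t}(x),\nabla X_{s,t}(x)\xi)$, and for the joint motion of two such flows. The terminal function may be any smooth function whose derivatives grow at most polynomially.
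\end{enumerate}
These facts do not use ellipticity, and they pass from continuous to measurable time dependence by mollifying in time. The bounds in (a) serve only to justify differentiation and integration by parts. We write $P_{s,t}f(x):=\E f(X_{s,t}(x))$.

\begin{lemma}\label{lem:approx}
Under Assumption~\ref{ass}, there are regular pairs $(b^n,\sigma^n)$ such that
\[
 |b^n-b|+|\widehat b^n-\widehat b|+|\nabla\sigma^n-\nabla\sigma|
 +(1+|\nabla\sigma|)|\sigma^n-\sigma|\to0\quad\text{in }\cH.
\]
\end{lemma}

\begin{proof}
Set $g=\infty$ on the null set of times where the assumption fails, and let $\eta_n$ be a standard mollifier supported in $B_{1/n}$. Define $(b^n,\sigma^n)(t):=(b,\sigma)(t)*\eta_n$ if $g(t)\le\overline\delta n^2$, and $(b^n,\sigma^n)(t):=(0,\sqrt2I)$ otherwise. By Jensen's inequality and translation invariance, \eqref{eq:form} is preserved. If $g(t)\le\overline\delta n^2$, then \eqref{eq:form} for a cutoff function, followed by Poincar\'e's inequality, gives
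\[
 n^d\int_{B_{1/n}(x)}(|b|^2+|\nabla\sigma|^2)\le C_0\overline\delta n^2,
 \qquad
 n^d\int_{B_{1/n}(x)}|\sigma(t,y)-\sigma^n(t,x)|^2\dd y\le C_0\overline\delta.
\]
The first bound makes $b^n$ and its derivatives bounded. By the second, $\sigma^n(t,x)$ is within $C_0\overline\delta^{1/2}$ of a value of $\sigma$. Hence the pair is regular if $\overline\delta$ is small.

For almost every $t$, the fields $b^n,\sigma^n,\nabla\sigma^n$ converge in $L^2_\rho$. Their squared norms are at most $C_0(1+g(t))$, by \eqref{eq:wform} with $V=1$, so they converge in $\cH$. Since $\sigma^n$ is uniformly bounded, dominated convergence gives $|\nabla\sigma||\sigma^n-\sigma|\to0$ in $\cH$, and hence $\widehat b^n\to\widehat b$.
\end{proof}

\subsection{Uniform estimates}

\begin{lemma}\label{lem:nash}
The flow of a regular pair satisfies, for $s<t$ and Borel $f$,
\begin{equation}\label{eq:nash}
 \E|f(X_{s,t}(x))|\le C\Big((t-s)^{-d/2}\int|f(y)|^2e^{-2|y-x|/\sqrt{t-s}}\dd y\Big)^{1/2}.
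\end{equation}
\end{lemma}

\begin{proof}
By scaling, let $(s,t,x)=(0,1,0)$. It suffices to treat $0\le f\in C_c^\infty$, since by duality the estimate is a weighted $L^2$ bound on the density of $X_{0,1}(0)$. The function $U(\tau):=P_{1-\tau,1}f$ solves $\partial_\tau U=LU$, with coefficients taken at time $1-\tau$. For $p\in\{2,4,8,\dots\}$ put
\[
 w:=(\rho U)^{p/2},\qquad\zeta:=\rho^{p/2}\nabla(U^{p/2}),\qquad y_p:=\int w^2.
\]
Integration by parts and Young's inequality give
\[
 y_p'=-\frac{4(p-1)}p\int a\zeta\cdot\zeta+2\int w\zeta\cdot(c-pa\nabla\log\rho)
 \le-\frac\lambda2\|\zeta\|_2^2+C_0\|\kappa w\|_2^2+C_0p^2y_p.
\]
Now $|\zeta-\nabla w|\le pw/2$. So by \eqref{eq:form}, with $\overline\delta$ independent of $p$,
\begin{equation}\label{eq:yp}
 y_p'+\frac\lambda8\|\nabla w\|_2^2\le C_0\big(p^2+g(1-\tau)\big)y_p.
\end{equation}
On an interval $[\tau_0,\tau_0+p^{-2}]\subset[0,1]$ this implies $y_p\le A:=Cy_p(\tau_0)$. Use \eqref{eq:yp} with exponent $2p$ and Nash's inequality $\|w\|_2^{2+4/d}\le C_0\|\nabla w\|_2^2\|w\|_1^{4/d}$ for $w=(\rho U)^p$. On the same interval we find
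\[
 y_{2p}'+C_0^{-1}A^{-4/d}y_{2p}^{1+2/d}\le C_0\big(p^2+g(1-\tau)\big)y_{2p}.
\]
This is a linear differential inequality for $y_{2p}^{-2/d}$, and it yields $y_{2p}(\tau_0+p^{-2})\le Cp^dA^2$. In other words,
\[
 \|\rho U(\tau_0+p^{-2})\|_{2p}\le(Cp^d)^{1/(2p)}\|\rho U(\tau_0)\|_p.
\]
Iterate from $\tau_0=2/3$ and $p=2$. The time steps add up to $1/3$ and the product of the constants converges. As $U$ is continuous, $U(1,0)\le C\|\rho U(2/3)\|_2\le C\|\rho f\|_2$, the last step being \eqref{eq:yp} with $p=2$.
\end{proof}

The next lemma is stated so that it also applies to the limiting flow.

\begin{lemma}\label{lem:krylov}
Let $X$ be a continuous flow satisfying \eqref{eq:nash}, with $X_{s,t}$ depending only on the increments of $W$ in $[s,t]$. Let $f\in\bF_\beta(g_f)$. For $0<\tau\le1$, integers $m\ge1$ and $s\le u<v\le1$,
\begin{align}
 \E\int_s^1|f(r,X_{s,r}(x))|\dd r
 &\le C\tau^{1/2}+C\tau^{-(d-1)/4}\|f(\cdot,x+\cdot)\|_{\cH},\label{eq:kr1}\\
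 \E\Big(\int_u^v|f(r,X_{s,r}(x))|\dd r\Big)^m
 &\le m!\,C^m(v-u)^{\frac m2}\min\big\{1,(v-u)^{-\frac d{2q}}\fn_f(u,v)^{\frac2q}\big\}^m,\label{eq:kr2}
\end{align}
where $C$ also depends on $\beta$ and $\|g_f\|_1$.
\end{lemma}

\begin{proof}
By \eqref{eq:nash}, and by \eqref{eq:form} with $\phi(y)=e^{-|y-x|/\sqrt{r-s}}$,
\[
 \E|f(r,X_{s,r}(x))|\le C\min\Big\{\Big(\frac\beta{r-s}+g_f(r)\Big)^{1/2},\
 (r-s)^{-d/4}\|f(r,x+\cdot)\|_\rho\Big\}.
\]
Integrate the first bound where $r-s\le\tau$ and the second elsewhere. Cauchy--Schwarz and $\int_\tau^1r^{-d/2}\dd r\le2\tau^{-(d-1)/2}$ give \eqref{eq:kr1}.

Let $\fn:=\fn_f(0,1)$. Covering $\R^d$ by balls shows $\|f(\cdot,x+\cdot)\|_\cH\le C\fn$. If $\fn<1$, let $\tau\downarrow\fn^{4/q}$ in \eqref{eq:kr1}; otherwise use only the first bound above. In either case the left side of \eqref{eq:kr1} is at most $A:=C\min\{1,\fn^{2/q}\}$, for all $(s,x)$. Write the $m$th power of the integral as $m!$ times an integral over $r_1<\dots<r_m$, and condition successively at $r_{m-1},\dots,r_1$. This bounds the $m$th moment by $m!A^m$, which is \eqref{eq:kr2} on $[0,1]$. Scaling and conditioning at time $u$ give the general case.
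\end{proof}

For a regular pair, \eqref{eq:kr2} with $f=\widehat b$ and the Burkholder--Davis--Gundy inequality imply
\begin{equation}\label{eq:disp}
 \|X_{s,v}(x)-X_{s,u}(x)\|_{L^p(\Omega)}\le C_p(v-u)^{1/2},
 \qquad s\le u\le v,\quad1\le p<\infty.
\end{equation}

\section{Derivative moments and stability}\label{sec:stab}

\subsection{The energy estimate}

\begin{lemma}\label{lem:energy}
Let $(b,\sigma)$ be regular. Suppose that a function $V$ with values in a Euclidean space solves
\[
 -\partial_sV=LV+\nabla\cdot F+G\quad\text{on }[0,t]\times\R^d,
\]
where $V,F,G$ and their $x$-derivatives are bounded. Suppose also that, for some $K=K(d,\lambda)$ and $f_1,f_2\ge0$,
\[
 |F|\le K\kappa|V|+f_1,\qquad V\cdot G\le K\big(\kappa|V||\nabla V|+\kappa^2|V|^2\big)+f_2.
\]
If $\overline\delta$ is small enough, then for $s\le t$,
\[
 \|V(s)\|_\rho^2+\int_s^t\|\nabla V\|_\rho^2\dd r
 \le C\|V(t)\|_\rho^2+C\int_s^t\!\int(f_1^2+f_2)\rho\dd x\dd r.
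\]
The same holds, with the same constant, for every translate of $\rho$.
\end{lemma}

\begin{proof}
Multiply by $V\rho$ and integrate by parts. Using $a\ge\lambda I/2$, $|\nabla\rho|\le\rho$, $\kappa\ge1$ and Young's inequality, we get
\[
 -\frac12\frac{\mathrm d}{\mathrm ds}\|V\|_\rho^2+\frac\lambda4\|\nabla V\|_\rho^2
 \le C_0\|\kappa V\|_\rho^2+C_0\int(f_1^2+f_2)\rho.
\]
Now apply \eqref{eq:wform}, absorb its gradient term, and use Gronwall's inequality.
\end{proof}

\subsection{Moments of the Jacobian}

\begin{proposition}\label{prop:jac}
For a regular pair, $s\le t$ and $\varphi\in C_c^\infty(\R^d)$,
\begin{gather}
 \sup_z\int\E|\nabla X_{s,t}(x)|^P\rho(x-z)\dd x\le C,\label{eq:jac}\\
 \|\nabla P_{s,t}\varphi\|_2^2+\int_s^t\|\nabla^2P_{r,t}\varphi\|_2^2\dd r
 \le C\|\nabla\varphi\|_2^2.\label{eq:h2}
\end{gather}
\end{proposition}

\begin{proof}
Let $\Psi(x,\xi)$ be either $|\xi|^P$ or $\nabla\varphi(x)\cdot\xi$, and put
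\[
 V(s,x,\xi):=\E\Psi\big(X_{s,t}(x),\nabla X_{s,t}(x)\xi\big).
\]
Since $P$ is even, $V(s,x,\cdot)$ is a homogeneous polynomial of degree $P$ or $1$. We regard $V$ as a function of $(s,x)$ with values in the finite-dimensional space of such polynomials, with a fixed Euclidean norm. On this space $\xi_j\partial_{\xi_i}$ and $\xi_j\xi_l\partial_{\xi_i}\partial_{\xi_k}$ act as constant matrices. The backward equation reads
\[
 -\partial_sV=LV+(\nabla\widehat b\,\xi)\cdot\nabla_\xi V
 +\sum_k(\nabla\sigma_k\,\xi)\cdot\nabla_\xi(\sigma_k\cdot\nabla_xV)
 +\frac12\sum_k(\nabla\sigma_k\,\xi)^{\otimes2}:\nabla_\xi^2V.
\]
The two sums have norms at most $C_0\kappa|\nabla_xV|$ and $C_0\kappa^2|V|$. Also
\[
 (\nabla\widehat b\,\xi)\cdot\nabla_\xi V
 =\sum_{i,j}\partial_{x_j}\big(\widehat b_i\,\xi_j\partial_{\xi_i}V\big)
 -\sum_{i,j}\widehat b_i\,\xi_j\partial_{\xi_i}\partial_{x_j}V.
\]
Thus Lemma~\ref{lem:energy} applies with $f_1=f_2=0$ and the weight $\rho(\cdot-z)$. For the first choice of $\Psi$, evaluate $V$ at the coordinate vectors and use Cauchy--Schwarz to get \eqref{eq:jac}. For the second, $V=\nabla P_{s,t}\varphi\cdot\xi$, and integrating the estimate over $z\in\R^d$ gives \eqref{eq:h2}.
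\end{proof}

\subsection{The two-point motion on the diagonal}

\begin{proposition}\label{prop:stab}
Let $X,X'$ be the flows of regular pairs $(b,\sigma)$, $(b',\sigma')$, driven by the same $W$. Put $e:=\sigma'-\sigma$ and $\cE:=|\widehat b'-\widehat b|+|\nabla e|+(1+|\nabla\sigma|)|e|$. Then
\[
 \sup_{s\le t}\int\E|X'_{s,t}(x)-X_{s,t}(x)|^2\rho(x)\dd x\le C\|\cE\|_\cH^{1/2}.
\]
\end{proposition}

\begin{proof}
Fix $t$. The function $\Gamma(s,x,y):=\E|X'_{s,t}(y)-X_{s,t}(x)|^2$ solves
\begin{equation}\label{eq:two}
 -\partial_s\Gamma=\widehat b(x)\cdot\nabla_x\Gamma+\widehat b'(y)\cdot\nabla_y\Gamma
 +\frac12\sum_k\big(\sigma_k(x),\sigma_k'(y)\big)^{\otimes2}:\nabla^2_{(x,y)}\Gamma.
\end{equation}
Define functions of $(s,x)$ by evaluating at $y=x$:
\[
 V:=\Gamma,\qquad p_j:=\partial_{y_j}\Gamma=2\E[(X'-X)\cdot\partial_jX'],\qquad
 Q_{ij}:=\partial_{x_i}\partial_{y_j}\Gamma=-2\E[\partial_iX\cdot\partial_jX'].
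\]
By \eqref{eq:disp}, $0\le V\le C$. Hence $|p|+|Q|\le CN$ with $N:=1+\E|\nabla X_{s,t}|^2+\E|\nabla X'_{s,t}|^2$. Since $P\ge8$, \eqref{eq:jac} gives $\int N^4\rho\le C$.

Put $y=x$ in \eqref{eq:two}. Write $(\sigma_k,\sigma_k')=(\sigma_k,\sigma_k)+(0,e_k)$, where $e_k$ is the $k$th column of $e$, and split the drift in the same way. The directions tangent to the diagonal produce $LV$. The cross terms produce $\sum_{i,j}(\sigma e^\top)_{ij}\partial_ip_j$. For the remaining terms, note that $\partial_{y_i}\partial_{y_j}\Gamma=\partial_ip_j-Q_{ij}$ on the diagonal. With $A:=(\sigma+\frac12e)e^\top$ we obtain
\[
 -\partial_sV=LV+\sum_{i,j}A_{ij}\partial_ip_j+(\widehat b'-\widehat b)\cdot p-\frac12ee^\top:Q,
 \qquad V(t)=0.
\]
As $|A|\le C_0|e|$ and $|\nabla A|\le C_0\cE$, the right side equals $LV+\nabla\cdot(Ap)+G$ with $|G|\le C\cE N$. So Lemma~\ref{lem:energy} applies with $f_1=C|e|N$ and $f_2=C\cE N$. Because $e$ is bounded, $f_1^2+f_2\le C\cE N^2$, and therefore
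\[
 \|V(s)\|_\rho^2\le C\int_s^t\!\int\cE N^2\rho\dd x\dd r\le C\|\cE\|_\cH.
\]
Finally, $\int V\rho\le C\|V\|_\rho$.
\end{proof}

\section{Convergence and uniqueness of the limiting flow}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Let $X^n$ be the flows of the pairs in Lemma~\ref{lem:approx}, and let $Y^n$ be their inverses. Extend both by the identity for $s>t$.

\emph{Convergence.} Morrey's inequality on balls of fixed radius and \eqref{eq:jac} give
\[
 \|X^n_{s,t}(x)-X^n_{s,t}(y)\|_{L^P(\Omega)}\le C\big(|x-y|^{1/2}+|x-y|\big),
\]
first for $|x-y|\le1$ and then in general by the triangle inequality. For $s\le s'\le t$ we have $X^n_{s,t}(x)=X^n_{s',t}(X^n_{s,s'}(x))$, and the two maps are independent. Conditioning on the inner one and using \eqref{eq:disp}, we get
\[
 \|X^n_{s,t}(x)-X^n_{s',t}(x)\|_{L^P(\Omega)}\le C|s-s'|^{1/4}.
\]
Increments in $t$ are covered by \eqref{eq:disp}. Since $\frac14-\frac{d+2}P>\frac18$, Kolmogorov's criterion shows that $X^n$ is bounded in $L^P(\Omega;C^{1/8}(S))$ for each box $S=[0,1]^2\times[-R,R]^d$.

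By Proposition~\ref{prop:stab} and Lemma~\ref{lem:approx}, $X^n$ is Cauchy in $L^2(\Omega\times S)$. Here we use
\[
 |\nabla\sigma^n||\sigma^n-\sigma^l|\le|\nabla\sigma||\sigma^n-\sigma^l|+C_0|\nabla\sigma^n-\nabla\sigma|.
\]
The interpolation inequality $\|f\|_{C(S)}\le\eps\|f\|_{C^{1/8}(S)}+C_{\eps,S}\|f\|_{L^2(S)}$ now shows that $X^n$ converges in $L^2(\Omega;C(S))$, for every $S$, to a field $X$. By fact (b), the same argument applied to the reversed pairs gives $Y^n\to Y$.

A subsequence converges locally uniformly almost surely, so all the identities in (i) hold outside one null set. The H\"older bounds and \eqref{eq:disp} pass to the limit by Fatou's lemma, also for the reversed flows. Kolmogorov's criterion then gives the regularity of trajectories in (ii). The Sobolev bounds follow from \eqref{eq:disp}, \eqref{eq:jac} and weak compactness. This proves (ii).

The limit $X_{s,t}$ depends only on the increments of $W$ in $[s,t]$. It satisfies \eqref{eq:nash} for $f\in C_c$, hence for Borel $f$. This gives \eqref{eq:k2}, and Lemma~\ref{lem:krylov} gives (iii).

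\emph{The limiting equation.} Fix $(s,x)$ and drop it from the notation. Let $h$ stand for $\widehat b$ or $\sigma$, and write
\[
 h^n(r,X^n_r)-h(r,X_r)=(h^n-h^l)(r,X^n_r)+\big[h^l(r,X^n_r)-h^l(r,X_r)\big]+(h^l-h)(r,X_r).
\]
The field $h^l$ is Lipschitz in space, and all the differences $h^n-h^l$, $h^l-h$ lie in $\bF_{C_0}(C_0(1+g))$. So \eqref{eq:kr1} yields
\[
 \limsup_{n\to\infty}\E\int_s^1|h^n(r,X^n_r)-h(r,X_r)|\dd r
 \le C\tau^{1/2}+C_{\tau,x}\|h-h^l\|_\cH.
\]
Letting $l\to\infty$ and then $\tau\downarrow0$ shows that the left side vanishes. For $h=\sigma$ the integrand is bounded, so its square also tends to zero in mean. Both integrals in the equation for $X^n$ thus converge in probability, uniformly in time. Hence $X$ solves \eqref{eq:sde}, and (i) is proved.

\emph{Uniqueness.} Let $(Z,\widetilde W)\in\sK_2(s,x)$, with filtration $(\sF_r)$. Fix $s<r<t$, $\varphi\in C_c^\infty$ and a bounded $\sF_r$-measurable $H$. Put $U_n(\tau):=P^n_{\tau,t}\varphi$. By It\^o's formula,
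\begin{gather*}
 \E\big[H\big(\varphi(Z_t)-U_n(r,Z_r)\big)\big]=\E\Big[H\int_r^tR_n(\tau,Z_\tau)\dd\tau\Big],\\
 R_n:=(a-a^n):\nabla^2U_n+(\widehat b-\widehat b^n)\cdot\nabla U_n.
\end{gather*}
By \eqref{eq:h2} and \eqref{eq:form}, $R_n$ is bounded in $L^2((r,t)\times\R^d)$. By \eqref{eq:h2}, Lemma~\ref{lem:approx} and Cauchy--Schwarz, $R_n\to0$ in $L^1_{\rm loc}$. Therefore $R_n\to0$ weakly in $L^2$. By \eqref{eq:k2}, the right side of the identity is a bounded linear functional of $R_n\in L^2$, so it tends to zero. Since $U_n(r)\to P_{r,t}\varphi$ pointwise and boundedly,
\[
 \E[\varphi(Z_t)\mid\sF_r]=P_{r,t}\varphi(Z_r).
\]
By continuity this extends to $r=s$. Hence $Z$ has the law of $X_{s,\cdot}(x)$.

Next, $M:=Z-x-\int_s^\cdot\widehat b(r,Z_r)\dd r$ is a functional of $Z$, and $\widetilde W^s=\int_s^\cdot\sigma^{-1}(r,Z_r)\dd M_r$. The integrand is bounded. It is an $L^2$ limit of elementary adapted functionals of $Z$, whose choice depends only on the law of $Z$. So the law of $Z$ determines that of $(Z,\widetilde W^s)$, which must equal the law of $(X_{s,\cdot}(x),W^s)$. Finally, $X_{s,\cdot}(x)=\Xi(W^s)$ for a Borel map $\Xi$. The joint law is carried by the graph of $\Xi$, so $Z=\Xi(\widetilde W^s)$ almost surely. This proves (iv).
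\end{proof}

\part{Ill-posedness}

Let $d\ge2$. Write $z=(v,u)\in\R^2\times\R^{d-2}$ and $r:=|v|$, omitting $u$ when $d=2$. Let $J$ be the rotation of $\R^2$ by $\pi/2$, and let $\gamma$ be the standard Gaussian measure on $\R^d$.

\section{Self-similar rotations and strong solvability}\label{sec:self}

Given $k\in C_c^\infty((0,\infty)\times\R^{d-2})$, to be chosen in Section~\ref{sec:vortex}, define
\begin{equation}\label{eq:B}
 \omega(r,u):=\int_r^\infty\frac{k(\ell,u)}{\ell^3}\dd\ell,\qquad
 B(z):=(\omega(r,u)Jv,0),\qquad b(t,x):=\frac1{\sqrt t}B\Big(\frac x{\sqrt t}\Big),
\end{equation}
with $b(0,\cdot):=0$. Near $r=0$ the function $\omega$ does not depend on $r$, so $B\in C_c^\infty$. Moreover $\dv B=0$ and $B\cdot z=0$. Thus $b$ is divergence-free and smooth for $t>0$, with
\[
 \|b(t)\|_d=\|B\|_d,\qquad\|b(t)\|_\infty=t^{-1/2}\|B\|_\infty.
\]

\subsection{Weak solutions}

If $X$ solves \eqref{eq:counter}, then $Z_\tau:=e^{-\tau/2}X_{e^\tau}$ solves the autonomous Lipschitz equation
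\begin{equation}\label{eq:log}
 \mathrm dZ_\tau=\big(-\tfrac12Z_\tau+B(Z_\tau)\big)\dd\tau+\mathrm d\beta_\tau,
\end{equation}
with Brownian noise $\mathrm d\beta_\tau=e^{-\tau/2}\dd W_{e^\tau}$. Its generator is $L_0+B\cdot\nabla$, where $L_0:=\frac12\Delta-\frac12z\cdot\nabla$. The measure $\gamma$ is invariant for \eqref{eq:log}, because it is invariant for $L_0$ and $\dv(Be^{-|z|^2/2})=0$.

Let $\Pi$ be the time-one kernel of \eqref{eq:log}. Up to a dilation, it is the kernel of \eqref{eq:counter} between the times $1/e$ and $1$, where the drift is bounded and smooth. Its density is therefore bounded below by a positive constant on each compact subset of $\R^d\times\R^d$; see \cite{Ar}.

\begin{proposition}\label{prop:weak}
Equation \eqref{eq:counter} has a weak solution. Its law is unique, and $X_t/\sqrt t$ has law $\gamma$ for $0<t\le1$.
\end{proposition}

\begin{proof}
Let $X^n$ solve the equation with drift $\1_{\{t\ge1/n\}}b$. The increment of $X^n-W$ over $[s,t]$ is at most $2\|B\|_\infty(\sqrt t-\sqrt s)$, so the laws of $(X^n,W)$ are tight. The map $x\mapsto\int_0^\cdot b(t,x_t)\dd t$ is continuous on path space by dominated convergence. Hence any limit $(X,W)$ satisfies \eqref{eq:counter}. Future increments of $W$ remain independent of the past of $(X,W)$ in the limit, so this is a weak solution.

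Take any weak solution and let $\nu_\tau$ be the law of $Z_\tau$, $\tau\le0$. We use Doeblin's argument. Fix $\eta>0$. Since $|X_t-W_t|\le2\|B\|_\infty\sqrt t$, there is a ball whose complement has mass at most $\eta$ under $\gamma$ and under every $\nu_\tau$. There is also a measure $\mu$ of mass $c\in(0,1]$ with $\Pi(z,\cdot)\ge\mu$ for all $z$ in this ball.

Let $\alpha_\tau\le1$ be the common mass of the measures $(\nu_\tau-\gamma)^\pm$. Each gives the ball mass at least $(\alpha_\tau-\eta)^+$, so both images under $\Pi$ dominate $(\alpha_\tau-\eta)^+\mu$. This common part cancels in $\nu_{\tau+1}-\gamma=(\nu_\tau-\gamma)\Pi$, and hence
\[
 (\alpha_{\tau+1}-\eta)^+\le(1-c)(\alpha_\tau-\eta)^+,\qquad\tau\le-1.
\]
Iterating from time $\tau-n$ and letting $n\to\infty$ gives $\alpha_\tau\le\eta$. As $\eta$ is arbitrary, $\nu_\tau=\gamma$. For each $s>0$ the drift is Lipschitz on $[s,1]$, so the law of $X_s$ determines that of $X|_{[s,1]}$. The law of $X$ is therefore unique.
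\end{proof}

\subsection{A necessary condition for strong solvability}

Let $Z=(V,U)$ and $Z'$ solve \eqref{eq:log} on $[0,\infty)$ with the same $\beta$, where $Z_0$ has law $\gamma$ and is independent of $\beta$, and $Z_0':=(-V_0,U_0)$. Both processes have law $\gamma$ at all times. Put
\[
 m(\tau):=\E|Z'_\tau-Z_\tau|.
\]

\begin{proposition}\label{prop:merge}
If \eqref{eq:counter} has a strong solution, then $m(\tau)\to0$ as $\tau\to\infty$.
\end{proposition}

\begin{proof}
Let $X$ be a strong solution and $0<s<1$. Let $X'$ solve the same equation on $[s,1]$, started from $X_s$ with the signs of its first two coordinates reversed. By Proposition~\ref{prop:weak}, $X_s$ and $X_s'$ have the same law, and they are independent of $W^s$. Thus $(X_1,W^s)$ and $(X_1',W^s)$ have the same law. With $M_s:=\E[X_1\mid W^s]$ it follows that
\[
 m(\log(1/s))=\E|X_1'-X_1|\le\E|X_1'-M_s|+\E|X_1-M_s|=2\E|X_1-M_s|.
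\]
As $s\downarrow0$, the $\sigma$-fields generated by $W^s$ increase to the one generated by $W$. Since $X_1$ is a function of $W$, martingale convergence gives $M_s\to X_1$ in $L^1$.
\end{proof}

\section{A truncated vortex and failure of strong solvability}\label{sec:vortex}

\subsection{A Lyapunov function}

For $v,\xi\in\R^2\setminus\{0\}$, let $\theta:=\arg\xi-\arg v$. Since $\partial_r\omega=-k/r^3$, the derivative of the planar drift $-v/2+\omega Jv$ with respect to $v$, in the direction $\xi$, is
\begin{equation}\label{eq:A}
\begin{aligned}
 A(z)\xi&:=-\frac12\xi+\omega J\xi-\frac k{r^4}(v\cdot\xi)Jv\\
 &\phantom{:}=\Big(-\frac12-\frac k{r^2}\sin\theta\cos\theta\Big)\xi
 +\Big(\omega-\frac k{r^2}\cos^2\theta\Big)J\xi.
\end{aligned}
\end{equation}
A solution of \eqref{eq:log} together with a planar tangent vector has generator
\[
 \cL:=L_0+\omega Jv\cdot\nabla_v+A(z)\xi\cdot\nabla_\xi.
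\]
Define
\begin{gather*}
 \Phi(z,\xi):=\log|\xi|+k\,\psi_1(\theta)+k^2\psi_2(\theta),\\
 \psi_1(\theta):=-\tfrac14\sin2\theta,\qquad
 \psi_2(\theta):=\tfrac18\cos2\theta+\tfrac1{64}\cos4\theta.
\end{gather*}
Because $k$ has compact support and vanishes near $v=0$, the function $\Phi$ is smooth on $\R^d\times(\R^2\setminus\{0\})$. With $C$ depending on $k$,
\begin{equation}\label{eq:Phi}
 \big|\Phi-\log|\xi|\big|+|\nabla_z\Phi|+|\xi||\nabla_\xi\Phi|\le C.
\end{equation}

\begin{lemma}\label{lem:lyap}
If $0\le k\le1/5$, then for all $z$ and all $\xi\ne0$,
\[
 \cL\Phi(z,\xi)\ge\phi(z):=\frac{k^2}{16r^2}-\frac12-|L_0k|-|L_0(k^2)|.
\]
\end{lemma}

\begin{proof}
The angle $\theta$ is locally harmonic in $v$, and $\nabla_v\theta$ is orthogonal to $v$ with length $1/r$. Hence
\[
 L_0(k^j\psi_j)=\psi_jL_0(k^j)+\frac{k^j}{2r^2}\psi_j'',\qquad j=1,2.
\]
The two terms of $\cL$ containing $\omega$ rotate $v$ and $\xi$ at the same speed, so together they annihilate $\Phi$. By \eqref{eq:A},
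\begin{align*}
 \cL\Phi={}&-\frac12+\psi_1L_0k+\psi_2L_0(k^2)\\
 &+\frac k{r^2}\Big[\frac12\psi_1''-\sin\theta\cos\theta\Big]
 +\frac{k^2}{r^2}\Big[\frac12\psi_2''-\psi_1'\cos^2\theta\Big]
 -\frac{k^3}{r^2}\psi_2'\cos^2\theta.
\end{align*}
The first bracket is zero. The second equals $1/8$, because
\[
 -\psi_1'\cos^2\theta=\tfrac18+\tfrac14\cos2\theta+\tfrac18\cos4\theta=\tfrac18-\tfrac12\psi_2''.
\]
Finally, $k|\psi_2'|\le\frac15\cdot\frac5{16}=\frac1{16}$ and $|\psi_j|\le1$.
\end{proof}

\subsection{The profile}

Fix $k_0\in(0,1/5]$ and a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $0<\eps<1/2$ let
\[
 k:=k_0\,\chi(|z|)\big(1-\chi(r/\eps)\big).
\]
Without the cutoffs, \eqref{eq:B} would give the point vortex $k_0Jv/(2r^2)$.

\begin{lemma}\label{lem:k}
For all sufficiently small $\eps$, one has $\Lambda:=\int\phi\dd\gamma>0$.
\end{lemma}

\begin{proof}
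We have $|L_0k|+|L_0(k^2)|\le C(1+\eps^{-2}\1_{\{r\le2\eps\}})$ with $C$ independent of $\eps$, and $\gamma\{r\le2\eps\}\le2\eps^2$. So the negative terms of $\phi$ have bounded integrals as $\eps\downarrow0$. By Fatou's lemma,
\[
 \liminf_{\eps\downarrow0}\int\frac{k^2}{r^2}\dd\gamma
 \ge k_0^2\int_{|z|\le1}\frac{\mathrm d\gamma}{|v|^2}=\infty,
\]
since $v$ is two-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Fix $\eps$ as in Lemma~\ref{lem:k} and define $b$ by \eqref{eq:B}. In view of Propositions~\ref{prop:weak} and~\ref{prop:merge}, it remains to show that $m(\tau)$ does not tend to zero.

The last $d-2$ coordinates of $Z$ and $Z'$ solve the same Ornstein--Uhlenbeck equation from the same point. So $Z'-Z=(D,0)$, with $D_0=-2V_0\ne0$ almost surely. The noise cancels in the difference, and $|\dot D|\le C|D|$, so $D$ never vanishes. By Taylor's formula,
\[
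 |\dot D_\tau-A(Z_\tau)D_\tau|\le C|D_\tau|^2.
\]
It\^o's formula, Lemma~\ref{lem:lyap} and \eqref{eq:Phi} now give
\[
 \Phi(Z_\tau,D_\tau)-\Phi(Z_0,D_0)\ge\int_0^\tau\big(\phi(Z_s)-C|D_s|\big)\dd s
 +\int_0^\tau\nabla_z\Phi(Z_s,D_s)\cdot\mathrm d\beta_s.
\]
The stochastic integral has a bounded integrand. The left side is at most $|Z_\tau|+|Z'_\tau|-\log|2V_0|+C$, whose mean is finite and independent of $\tau$. Since $Z_s$ has law $\gamma$, taking expectations yields
\[
 \Lambda\tau\le C+C\int_0^\tau m(s)\dd s\qquad\text{for all }\tau>0.
\]
As $\Lambda>0$, this is impossible if $m(s)\to0$. Hence \eqref{eq:counter} has no strong solution.
\end{proof}

\end{document}
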